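\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Obstructions to polar cylinders in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\CC$. Surfaces are projective unless stated otherwise.}

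\begin{document}

\begin{abstract}
Let $A$ be an ample divisor of Fujita rank $r_A$ on a smooth rational surface $S$.
We prove that $S$ has no $A$-polar cylinder if $r_A+K_S^2\le 3$, which removes the generality condition from a theorem of Cheltsov.
For blow ups of the plane at very general points, we find two sharp obstructions that need no bound on $r_A$,
and we settle the case of equal multiplicities.
\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

Fix a smooth rational surface $S$ and an ample $\QQ$-divisor $A$ on it.

\begin{definition}[{\cite{KPZ1}}]
A \emph{cylinder} in $S$ is a Zariski open subset $U$ isomorphic to the product of $\CC$ and an affine curve.
It is \emph{$A$-polar} if $S\setminus U$ is the support of an effective $\QQ$-divisor $D\sim_{\QQ}A$.
\end{definition}

Write $\mu_A$ for the least number such that $K_S+\mu_AA$ is pseudo-effective.
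The \emph{Fujita rank} $r_A$ is the dimension of the smallest face of the Mori cone containing $K_S+\mu_AA$.

A smooth del Pezzo surface has a $(-K_S)$-polar cylinder exactly when $K_S^2\ge4$, see \cite{KPZ1,KPZ3,CPW1}.
Cheltsov, Park and Won \cite{CPW2} showed that it has no $A$-polar cylinder if $r_A+K_S^2\le3$.
Answering a question of Ciliberto, Cheltsov extended this as follows.

\begin{theorem}[{\cite{Ch}}]
\label{theorem:Cheltsov}
Assume that $r_A+K_S^2\le3$ and that
\begin{equation}
\label{star}\tag{$\bigstar$}
\text{$C^2\ge-1$ for all smooth rational curves $C\subset S$.}
\end{equation}
Then there is no $A$-polar cylinder in $S$.
\end{theorem}

For later work, which mostly concerns del Pezzo surfaces, see the survey \cite{CPPZ} and the recent paper \cite{JKP}.
Our first result is that \eqref{star} is not needed.

\begin{theorem}
\label{theorem:main}
Let $S$ be any smooth rational surface, and let $A$ be an ample $\QQ$-divisor with $r_A+K_S^2\le3$.
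Then there is no $A$-polar cylinder in $S$.
\end{theorem}

The bound $3$ is optimal by the first example in \cite[\S1]{Ch}.

\begin{remark}
The last example in \cite[\S1]{Ch} is meant to show that \eqref{star} cannot be dropped.
However, the divisor $A=-K_S+x\pi(\mathcal L_{12})$ used there is not ample.
In the notation of that example, $\mathcal L_{12}$ is disjoint from $\mathcal L_2$ and from the three curves contracted by $\pi$.
Hence $A$ has degree zero on the $(-2)$-curve $\pi(\mathcal L_2)$.
\end{remark}

The criterion \cite[Corollary~3.2]{KPZ2} now gives

\begin{corollary}
If $A$ is an ample integral divisor on a smooth rational surface $S$ and $r_A+K_S^2\le3$, then every action of the additive group on
$\operatorname{Spec}\bigoplus_{m\ge0}H^0(S,mA)$ is trivial.
\end{corollary}

Ciliberto's question was about blow ups of the plane at general points. For very general points we can also treat divisors with $r_A+K_S^2\ge4$.
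We call $p_1,\ldots,p_n\in\PP^2$ \emph{very general} if their affine coordinates are algebraically independent over $\QQ$.
On their blow up, we denote the exceptional curves by $E_i$ and the pull back of a line by $H$.

\begin{theorem}
\label{theorem:quadratic}
Let $S$ be the blow up of $\PP^2$ at $n$ very general points. If $S$ has an $A$-polar cylinder, then
$$
-K_S\cdot A>\sqrt{\tfrac95A^2}.
$$
The constant $\frac95$ is optimal for every $n\ge8$.
\end{theorem}

Once $-K_S\cdot A>0$ is known, it is natural to normalize $A$ by Cremona transformations.

\begin{theorem}
\label{theorem:linear}
Let $S$ be the blow up of $\PP^2$ at $n\ge5$ very general points. Let $A=dH-\sum b_iE_i$ be ample,
with $b_1\ge\cdots\ge b_n$ and $d\ge b_1+b_2+b_3$. If
$$
b_5+b_6+\cdots+b_n\ge\max\{d,4b_5\},
$$
then there is no $A$-polar cylinder in $S$.
\end{theorem}

Since $d\ge3b_5$, the hypothesis holds whenever $d\le b_6+\cdots+b_n$.
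On the other hand, the pencil of lines through $p_1$ gives an $A$-polar cylinder whenever $d>b_2+\cdots+b_n$, because
$$
A\sim_\QQ(d-b_1)E_1+\sum_{i\ge2}b_i(H-E_1-E_i)+\Big(d-\sum_{i\ge2}b_i\Big)(H-E_1).
$$
We do not describe all divisors between these two bounds, and we do not know whether $4b_5$ can be omitted from Theorem~\ref{theorem:linear}.
For equal multiplicities there is no gap.

\begin{corollary}
\label{corollary:equal}
Let $S$ be the blow up of $\PP^2$ at $n\ge7$ very general points, and let $A=dH-b\sum E_i$ be ample with $d\ge3b$ (which is automatic for $n\ge9$).
Then $S$ has an $A$-polar cylinder if and only if $d>(n-4)b$.
\end{corollary}

Necessity follows from Theorem~\ref{theorem:linear} for $n\ge8$, and from Theorem~\ref{theorem:Cheltsov} for $n=7$.
Sufficiency is shown in the next example.
In both examples below, we use that $n$ linearly independent normal vector fields along a curve stay independent after evaluation at $n$ general points of it.
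So if these fields come from a family of curves, then $n$ general points of the surface are smooth points of a member of the family.

\begin{example}
Let $n\ge7$. Let $C\subset\PP^2$ be the closure of the graph of a polynomial $f(x)$ of degree $n-4$, and let $L$ be the line at infinity.
Then $\PP^2\setminus(C\cup L)\cong\CC\times\CC^*$; for $n=7$ this cylinder appears in \cite{CPW2}.
Varying $f$ and applying $\mathrm{PGL}_3$, we get the normal fields
$$
1,\ x,\ \ldots,\ x^{n-4},\quad x(f-xf'),\quad ff',\quad f(f-xf').
$$
These $n$ polynomials have distinct degrees, so we may assume that $p_1,\ldots,p_n\in C\setminus L$.
If $d>(n-4)b$ and $\epsilon>0$ is small, then
$$
A\sim_\QQ(b+\epsilon)\widetilde C+\big(d-(n-4)(b+\epsilon)\big)\widetilde L+\epsilon\sum E_i,
$$
where tildes denote proper transforms. Thus our cylinder is $A$-polar.
\end{example}

The second example proves the optimality in Theorem~\ref{theorem:quadratic}.

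\begin{example}
\label{example:sharp}
For $c\ne0$, let $C\subset\PP^1\times\PP^1$ be the curve $x=t^2$, $w=t^2+\frac{c}{t+1}$. It has bidegree $(2,3)$.
The complement of the curves $x=\infty$ and $w=x$ is an affine plane with coordinates $x$ and $z=\frac{c}{w-x}-1$,
in which $C$ is the parabola $x=z^2$. So $C$ is disjoint from a cylinder.

Varying $c$ and applying $\mathrm{PGL}_2\times\mathrm{PGL}_2$, we get seven normal fields. A relation between them reads
$$
(\alpha_0+\alpha_1x+\alpha_2x^2)\frac{w'}{x'}=\beta_0+\beta_1w+\beta_2w^2+\frac{\gamma}{t+1}.
$$
The pole at $t=0$ gives $\alpha_0=0$. The coefficients of $t^4$ and $t$ at infinity give $\alpha_2=\beta_2$ and $-\alpha_2=4\beta_2$, so both vanish.
The double pole at $t=-1$ then gives $\alpha_1=0$, and the relation is trivial.
Hence a translate of some $C$ passes through seven general points.

For $n\ge8$, the surface $S$ dominates the blow up of such seven points.
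Let $D$ be the pull back to $S$ of the proper transform of $C$ on that blow up.
Then $D$ is nef, $D^2=5$ and $-K_S\cdot D=3$.
After removing finitely many fibers from our cylinder, we get a cylinder $U\subset S$ disjoint from $D$.
Since $U$ is affine, $S\setminus U$ is the support of an effective ample divisor $A_0$ by \cite{Go}.
So $U$ is polar for the ample divisor $D+\epsilon A_0$ for every rational $\epsilon>0$.
\end{example}

The paper is organized as follows. Section~\ref{section:preliminaries} collects known facts.
Section~\ref{section:lemmas} contains three lemmas about del Pezzo surfaces, from which we deduce Theorem~\ref{theorem:main} in Section~\ref{section:proof}.
Theorems~\ref{theorem:quadratic} and~\ref{theorem:linear} are proved in Sections~\ref{section:general} and~\ref{section:linear}.

\section{Preliminaries}
\label{section:preliminaries}

Let $B$ be a $\QQ$-divisor on a smooth surface $X$, and let $E$ be a prime divisor over $X$.
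We write $a_B(E)$ for the log discrepancy of $E$ with respect to $(X,B)$. It is an affine function of $B$.
We say that $B$ is \emph{lc} at a point if $(X,B)$ is log canonical there.

\begin{lemma}[{\cite[Theorem~4.5 and Corollary~5.57]{KM}}]
\label{lemma:local}
Let $Q\in X$, and let $M$ be an effective $\QQ$-divisor.
\begin{enumerate}
\item If $\mult_QM\le1$, then $a_M(E)\ge1$ for all $E$ with center $Q$.
\item If a curve $C\not\subset\Supp(M)$ is smooth at $Q$ and $(C\cdot M)_Q\le1$, then $cC+M$ is lc at $Q$ for $0\le c\le1$.
\end{enumerate}
\end{lemma}

An effective $\QQ$-divisor $B\sim_\QQ-K_X$ will be called \emph{anticanonical}.

\begin{theorem}[{\cite[Theorem~1.12]{CPW1}}]
\label{theorem:tigers}
Let $X$ be a smooth del Pezzo surface with $K_X^2\le3$, and let $B$ be an anticanonical divisor that is not lc at a point $P$.
Then exactly one curve $T\in|-K_X|$ is not lc at $P$, and $\Supp(T)\subset\Supp(B)$.
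\end{theorem}

Such a curve $T$ is an irreducible curve with an ordinary cusp at $P$, or two smooth curves simply tangent at $P$, or three lines through $P$ on a cubic surface.
It is smooth away from $P$.

\begin{lemma}[{\cite[Lemma~4.1]{Ch}}]
\label{lemma:model}
Let $A$ be an ample $\QQ$-divisor on a smooth rational surface $S$. Then either $r_A+K_S^2=9$,
or there is a birational morphism $g\colon S\to X$ to a smooth del Pezzo surface of degree $r_A+K_S^2$
such that $K_S+\mu_AA$ is $\QQ$-linearly equivalent to an effective $g$-exceptional divisor.
\end{lemma}

This consequence of the Minimal Model Program does not require \eqref{star}.

Now let $U\cong\CC\times Z$ be a cylinder in $S$. The components of $S\setminus U$ are its \emph{boundary curves}.
They generate $\Pic(S)$, because $\Pic(U)=0$.
The projection to $Z$ defines a pencil on $S$. Let $\pi\colon W\to S$ be its minimal resolution,
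and let $F$ be a general fiber of the resulting $\PP^1$-fibration. The following is standard, cf.\ \cite{KPZ1} and \cite[\S2.3]{JKP}.

\begin{lemma}
\label{lemma:tree}
The curve $W\setminus U$ is a simple normal crossing tree of smooth rational curves.
One of them, say $\Gamma$, is a section, and the others lie in fibers.
If the pencil has a base point, then $\pi$ is a chain of blow ups, each center after the first lying on the preceding exceptional curve,
and $\Gamma$ is the last exceptional curve.
\end{lemma}

\begin{proof}
Since $F\setminus U$ is one point, $W\setminus U$ consists of a section and components of fibers.
It is connected because $U$ is affine. A section together with any fibers of a $\PP^1$-fibration forms a simple normal crossing tree.
Finally, by minimality, no $\pi$-exceptional $(-1)$-curve lies in a fiber, so $\Gamma$ is the only possible such curve.
\end{proof}

\section{Three lemmas on del Pezzo surfaces}
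\label{section:lemmas}

Let $X$ be a smooth del Pezzo surface with $K_X^2\le3$, and let $T\in|-K_X|$ be a curve that is not lc at $P$.
Let $f\colon\widetilde X\to X$ be the minimal log resolution of $T$.
The preimage of $T$ consists of a $(-1)$-curve $\Omega$ and three disjoint smooth rational curves $R_1,R_2,R_3$, each meeting $\Omega$ once. We have
$$
f^*(K_X+T)=K_{\widetilde X}+2\Omega+R_1+R_2+R_3,
$$
so $a_T(\Omega)=-1$. Put $n_i=-R_i^2$. Up to order, $(n_1,n_2,n_3)$ is
\begin{itemize}
\item $(2,2,2)$ if $T$ consists of three lines;
\item $(2,2,3)$ if $K_X^2=3$ and $T$ is a conic and a line, with $3$ corresponding to the line;
\item $(2,3,3)$ if $K_X^2=2$ and $T$ is reducible;
\item $(2,3,6-K_X^2)$ if $T$ is cuspidal.
\end{itemize}

Let $B_0$ be an anticanonical divisor with $a_{B_0}(\Omega)=0$. Write
$$
f^*(K_X+B_0)=K_{\widetilde X}+\Omega+\sum c_iR_i+M,
$$
where $M$ is effective and contains none of $\Omega,R_1,R_2,R_3$. Put $\mu_i=M\cdot R_i$.
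Intersecting with $R_i$ and with $\Omega$, we get
\begin{equation}
\label{equation:ci}
c_i=1-\frac{1-\mu_i}{n_i},\qquad M\cdot\Omega+\sum c_i=2.
\end{equation}
Consequently,
\begin{equation}
\label{equation:mu}
\mu_i\le n_i\Big(\frac1{n_1}+\frac1{n_2}+\frac1{n_3}-1\Big)\le
\begin{cases}
1&\text{if $K_X^2=3$ and $T$ is reducible},\\
\frac12&\text{otherwise}.
\end{cases}
\end{equation}
In particular, $\frac12\le c_i\le1$.

\begin{lemma}
\label{lemma:1}
The divisor $B_0$ is lc along $T$.
\end{lemma}

\begin{proof}
At any point of $\Omega$, the local intersection of $\Omega$ with $\sum c_iR_i+M$ is at most $2-\frac12-\frac12=1$ by \eqref{equation:ci}.
Also $M\cdot R_i\le1$. Now apply Lemma~\ref{lemma:local}(2) along $\Omega$ and along each $R_i\setminus\Omega$.
\end{proof}

The next lemma uses the convexity argument of \cite{CPW1}.

\begin{lemma}
\label{lemma:2}
Let $B$ be an anticanonical divisor that is not lc at $P$. Then either $B=T$, or $B=tT+(1-t)B_0$,
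where $0<t<1$ and $B_0$ is anticanonical with $a_{B_0}(\Omega)=0$. In both cases:
\begin{enumerate}
\item $a_B(\Omega)<0$;
\item if $f(R_i)$ is a curve, its coefficient in $B$ is at least $1-\frac1{n_i}$;
\item if $E$ has center $P$ and $a_B(E)<0$, then $a_T(E)\le a_B(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B\ne T$. Let $\lambda$ be the smallest coefficient in $B$ of a component of $T$. Then $\lambda<1$, since $B$ and $T$ have the same degree.
The anticanonical divisor $B'=\frac{B-\lambda T}{1-\lambda}$ misses a component of $T$, so it is lc at $P$ by Theorem~\ref{theorem:tigers}.
As $a_{B'}(\Omega)\ge0>a_T(\Omega)$, the segment $[B',T]$ contains a divisor $B_0$ with $a_{B_0}(\Omega)=0$.
By Lemma~\ref{lemma:1}, all divisors in $[B',B_0]$ are lc at $P$. Hence $B$ lies strictly between $B_0$ and $T$.
Assertions (1)--(3) follow from this, \eqref{equation:ci} and Lemma~\ref{lemma:1}.
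\end{proof}

The third lemma takes the place of \eqref{star}. Degrees of curves are taken with respect to $-K_X$.

\begin{lemma}
\label{lemma:3}
Let $B_0$ be anticanonical with $a_{B_0}(\Omega)=0$. Let $E$ be an exceptional divisor over $X$ such that $a_{B_0}(E)<1$ and $a_T(E)\ge2$.
Then $\ord_E\Lambda\le\ord_ET$ for every anticanonical divisor $\Lambda$ that has no components of degree at most $2$.
\end{lemma}

\begin{proof}
Let $Q\in X$ be the center of $E$, and put $\Theta=2B_0-T$. Then
$$
f^*(K_X+\Theta)=K_{\widetilde X}+\sum(2c_i-1)R_i+2M.
$$
All coefficients here are non-negative, so $\Theta$ is anticanonical and $\mult_P\Theta\ge1$.
Since $a_\Theta(E)=2a_{B_0}(E)-a_T(E)<0$, the divisor $\Theta$ is not lc at $Q$.
Since $a_\Theta(\Omega)=1$, we have $Q\ne P$ by Lemma~\ref{lemma:2}(1).

Suppose that $Q\notin T$. Then $\mult_Q\Theta=2\mult_QB_0>2$ by Lemma~\ref{lemma:local}(1).
If $K_X^2=1$ or $K_X^2=2$, a general member through $Q$ of $|-2K_X|$ or $|-K_X|$, respectively,
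has no common component with $\Theta$ and meets it with total multiplicity $2$. This is impossible.
If $K_X^2=3$, the line through $P$ and $Q$ is not contained in $X$, because all lines of $X$ through $P$ lie in $T$.
A general plane through this line then gives $3\ge\mult_P\Theta+\mult_Q\Theta>3$.

Hence $Q$ lies on a component $f(R_i)$ of $T$. Lemma~\ref{lemma:local}(2) gives $\mu_i>\frac12$.
By \eqref{equation:mu}, $X$ is a cubic surface and $T$ is reducible.
By Theorem~\ref{theorem:tigers}, the tangent plane section $T'$ at $Q$ is not lc at $Q$, so Lemma~\ref{lemma:2} applies to $\Theta$ and $T'$.

Suppose that $f(R_i)$ is a conic. It is not contained in $T'$, so $\mult_QT'=2$.
The line in $T$ is not contained in $T'$ either, since it misses $Q$.
By \eqref{equation:ci}, the conic has coefficient $\mu_i>\frac12$ in $\Theta$, and the line has coefficient at least $\frac13$.
By Lemma~\ref{lemma:2}(2), the part of $\Theta$ supported on $T'$ has degree at least $2$ if $T'$ is cuspidal, and at least $\frac53$ if $T'$ is a conic and a line.
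Thus $\deg\Theta>1+\frac13+\frac53=3$, a contradiction.

So $L=f(R_i)$ is a line, and $T'=L+C'$, where $C'$ is a smooth conic tangent to $L$ at $Q$ or a pair of lines through $Q$.
Near $Q$ we have $\frac12(T+T')=L+\frac12C'$. By Lemma~\ref{lemma:2}(3),
$$
a_{L+\frac12C'}(E)\le\tfrac12\big(a_T(E)+a_\Theta(E)\big)=a_{B_0}(E)<1.
$$
On the minimal log resolution of $T'$, the log pull back of $L+\frac12C'$ has coefficients $\frac12$ and $1$.
By Lemma~\ref{lemma:local}(1), the divisor $E$ lies on this resolution or is obtained from it by blowing up only nodes of the total transform of $T'$.
Therefore $v=\ord_E$ is a monomial valuation in local coordinates $(u,z)$ at $Q$, where $z=0$ defines a component $G$ of $T'$ and $v(z)\ge\deg(G)v(u)$.
As $G\not\subset\Supp(\Lambda)$, we obtain
$$
v(\Lambda)\le(\Lambda\cdot G)\,v(u)=\deg(G)\,v(u)\le v(L)=v(T).
$$
The last inequality is clear if $G$ is a line. If $G$ is the conic, it holds because $L$ is tangent to $G$.
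\end{proof}

\section{The proof of the main theorem}
\label{section:proof}

Let $r_A+K_S^2\le3$, and rescale $A$ so that $\mu_A=1$.
By Lemma~\ref{lemma:model}, we have a birational morphism $g\colon S\to X$ to a smooth del Pezzo surface of degree at most $3$,
and $A\sim_\QQ-K_S+\Delta$, where $\Delta$ is effective and $g$-exceptional.
Suppose that $U=S\setminus\Supp(D)$ is a cylinder for an effective $D\sim_\QQ A$.

Put $B=g_*D$. Let $\Lambda=\frac1mg_*A_m$, where $A_m$ is a general member of $|mA|$ for large divisible $m$.
Both $B$ and $\Lambda$ are anticanonical, and $\Lambda$ is supported on an irreducible curve of degree at least $3$.
Let $\mathcal E$ be the set of $g$-exceptional curves not contained in $\Supp(D)$.
We have $g^*(K_X+B)=K_S+D-\Delta$, and similarly for $\Lambda$. Hence
\begin{equation}
\label{equation:E}
a_B(E)=a_\Lambda(E)\ge1\qquad\text{for all }E\in\mathcal E.
\end{equation}

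Take $W$, $F$ and $\Gamma$ as in Lemma~\ref{lemma:tree}, and denote proper transforms on $W$ by tildes.
Let $B'$ be an anticanonical divisor supported in $\Supp(B)$.
Following \cite{KPZ1,Ch}, we intersect the log pull back of $B'$ on $W$ with $F$. Since $K_W\cdot F=-2$, this gives
\begin{equation}
\label{equation:fiber}
a_{B'}(\Gamma)+1+\sum_{E\in\mathcal E}\big(a_{B'}(E)-1\big)\widetilde E\cdot F=0.
\end{equation}

By \eqref{equation:E} and \eqref{equation:fiber}, we have $a_B(\Gamma)\le-1$.
So $B$ is not lc at a point $P$ of the center of $\Gamma$ on $X$. Let $T$ be the curve given by Theorem~\ref{theorem:tigers}.
The components of $B$ generate $\Pic(X)$, which has rank at least $7$. Thus $B\ne T$,
and we can write $B=tT+(1-t)B_0$ as in Lemma~\ref{lemma:2}.

By Lemma~\ref{lemma:1}, we have $a_{B_0}(\Gamma)\ge0$. Applying \eqref{equation:fiber} to $B_0$, we find $E\in\mathcal E$ with $a_{B_0}(E)<1$.
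Since $a_B(E)\ge1$, it follows that
$$
a_T(E)>a_B(E)=a_\Lambda(E)\ge1.
$$
Hence the integer $a_T(E)$ is at least $2$, and $\ord_ET<\ord_E\Lambda$.
This contradicts Lemma~\ref{lemma:3} and proves Theorem~\ref{theorem:main}.

\section{Very general points}
\label{section:general}

In this section, $S$ is a blow up of $\PP^2$ at very general points, and $U\subset S$ is a cylinder.
The surface $S$ satisfies \eqref{star} by \cite[Proposition~2.4]{dF}.

If the pencil of $U$ has a base point, call it $P$. Otherwise, let $P$ be a general point of a boundary curve of our choice.
By Lemma~\ref{lemma:tree}, there is a chain $W\to S$ of blow ups with centers $x_1=P,x_2,\ldots,x_r$ that resolves the pencil,
such that $W\setminus U$ is a simple normal crossing tree meeting a general fiber $F$ once.
We may assume that $r\ge2$, by blowing up a general point of the last exceptional curve.
For $j\ge2$, the point $x_j$ is \emph{free} if it lies on one exceptional curve, and \emph{satellite} if it lies on two.
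Let $J$ be the set of indices of free points, so that $2\in J$.

Boundary curves are smooth away from $P$. Those through $P$ have one branch there, and their proper transforms on $W$ are disjoint.
Such a curve is singular exactly when it passes through a satellite point.
For a boundary curve $C$ with proper transform $\widetilde C\subset W$, put $\nu_C=-\widetilde C^2-1$.

In all statements below one can take $e=2$. One can take $e=0$ if $P$ lies over a point of the plane that is very general together with the points already blown up.

We start with a count of parameters. It uses the logarithmic tangent sheaf, as in \cite{FZ}.

\begin{lemma}
\label{lemma:moduli}
Let $I$ be a non-empty set of boundary curves through $P$, and let $f$ be the number of free points lying on at least one of them.
Then $\sum_{C\in I}\nu_C\le e+f$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_{r'}$ be the points lying on curves of $I$, and let $\pi\colon W'\to S$ be their blow up.
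Let $\mathcal B$ be the simple normal crossing divisor formed by the $\pi$-exceptional curves and the proper transforms of the curves of $I$.
Put $\mathcal T=T_{W'}(-\log\mathcal B)$.

A section of $\Omega^1_{W'}(\log\mathcal B)\otimes K_{W'}$ pulls back to a section of $\Omega^1_W(\log(W\setminus U))\otimes K_W$.
On $F$, the latter bundle is an extension of $\mathcal O(-3)$ by $\mathcal O(-2)$, so it has no sections. By duality, $H^2(\mathcal T)=0$.
Clearly, $h^0(\mathcal T)\le h^0(T_S)$.

Spread out $(W',\mathcal B)\to S\to\PP^2$ to a family over a smooth $\overline\QQ$-variety $V$, so that our data form the fiber at a generic point $v\in V(\CC)$.
The map $V\to(\PP^2)^n$ is dominant because the $p_i$ are very general, so it is smooth at $v$.
Every first order deformation of $S$ comes from moving the $p_i$. Thus the Kodaira--Spencer map $T_vV\to H^1(T_S)$ is surjective.
It factors through $H^1(\mathcal T)\to H^1(\pi^*T_S)=H^1(T_S)$. Hence $h^1(\mathcal T)\ge h^1(T_S)$, and $\chi(\mathcal T)\le\chi(T_S)$.
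If $e=0$, the same argument applies to the blow up of $S$ at $P$ and gives $\chi(\mathcal T)\le\chi(T_S)-2$.

Finally, $\chi(\mathcal T)=\chi(T_S)-2r'-\sum_{G\subset\mathcal B}(G^2+1)$.
The exceptional curves contribute $-f-2(r'-1-f)$ to the last sum.
So $\chi(\mathcal T)=\chi(T_S)-2-f+\sum_{C\in I}\nu_C$.
\end{proof}

Let $D=\sum\lambda_CC$ be a non-zero effective $\QQ$-divisor supported on the boundary, and put $y=-K_S\cdot D$.
Let $m_j$ be the multiplicity at $x_j$ of the proper transform of $D$.
Let $\ell_j$ be the largest coefficient of a curve through $x_j$ (zero if there is none).
Let $\varphi$ be a smooth non-decreasing function on $[0,\ell_1]$ with $\varphi(0)=0$.
Applying Lemma~\ref{lemma:moduli} to the sets $\{C\ni P:\lambda_C>t\}$ and integrating against $\varphi'(t)\,dt$, we get
\begin{equation}
\label{equation:layers}
\sum_{C\ni P}\nu_C\varphi(\lambda_C)\le e\varphi(\ell_1)+\sum_{j\in J}\varphi(\ell_j).
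\end{equation}
After the first blow up, the proper transform of $D$ has intersection number $m_1$ with the reduced exceptional divisor.
This number does not change when we blow up a free point, and it drops by $m_j$ when we blow up a satellite point $x_j$. Therefore
\begin{equation}
\label{equation:satellite}
m_1=\sum_{C\ni P}\lambda_C+\sum_{x_j\ \mathrm{satellite}}m_j.
\end{equation}
By adjunction, $y=\sum m_j+\sum(1-\nu_C)\lambda_C$. So, if all components of $D$ contain $P$, then
\begin{equation}
\label{equation:degree}
y\ge2m_1-e\ell_1+\sum_{j\in J}(m_j-\ell_j).
\end{equation}
In particular, a singular boundary curve $C$ has $-K_S\cdot C\ge2$, with equality only if its multiplicities at $x_1$ and $x_2$ are $2$ and $1$.
A smooth boundary curve has $-K_S\cdot C\ge1$ by \eqref{star}. Thus $y>0$ for every $D$.

For the rest of this section, assume that $D$ has non-negative degree on all $(-1)$-curves. Let $\ell$ be its largest coefficient.
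Then we may assume that $\ell_1=\ell$. If there is no base point, we simply choose $P$ accordingly.
If there is one, a boundary curve $G\not\ni P$ lies in a fiber and misses the section, so it is a $(-1)$-curve.
Two such curves cannot meet, as they would form a whole fiber.
Since the boundary is a tree, $G$ meets exactly one other boundary curve $C$, transversally, and $P\in C$ (cf.\ \cite[Lemma~4.2]{JKP}).
Hence $\lambda_C-\lambda_G=D\cdot G\ge0$.

Let $\kappa$ be the largest coefficient of a singular component of $D$ (zero if there is none).
Let $\rho$ be the sum of the coefficients of the curves through $x_1$ that miss $x_2$; these curves are smooth.
Let $\tau$ be the sum of the coefficients of the smooth curves through $x_2$.
The next lemma is a weighted version, for many branches, of the bounds of Orevkov--Zaidenberg \cite{OZ} and Borodzik--\.Zo\l\k{a}dek \cite{BZ}
for the Milnor number of a cusp in terms of its multiplicity and codimension.

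\begin{lemma}
\label{lemma:weighted}
For $\theta>0$, put $\varphi(t)=t(\theta-t)$ and $\Phi=\theta m_1+\varphi(m_1)-e\varphi(\ell)+\ell^2$.
\begin{enumerate}
\item If $\theta\ge m_1+\ell$, then $\theta y-D^2\ge\Phi-\kappa(m_1-\rho-\tau-\kappa)$.
\item If $\theta\ge\max\{2\ell,m_2+\ell\}$, then
$$
\theta y-D^2\ge\Phi+\varphi(m_2)-\varphi(\ell_2)-(m_1-m_2-\rho)(m_2-\tau)-\kappa(m_2-\tau-\kappa).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\theta\ge2\ell$, so $\varphi$ is non-decreasing on $[0,\ell]$. Computing on $W$, we get
$$
\theta y-D^2=\sum_j\varphi(m_j)+\sum_C\big(\theta\lambda_C+\lambda_C^2-\nu_C\varphi(\lambda_C)\big)-2\sum\lambda_C\lambda_{C'},
$$
where the last sum runs over unordered pairs of distinct curves whose proper transforms meet.
Assign each pair to its member $C$ that is farther from the exceptional divisor in the tree.
Such a curve misses $P$, has $\nu_C\le0$, and receives only one pair. Moreover, $\theta\lambda_C\ge2\lambda_C\lambda_{C'}$.
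So we can discard the last sum together with all curves that miss $P$.

For $j\in J$, let $\Sigma_j$ be the sum of $m_i^2$ over the consecutive satellite points that immediately follow $x_j$.
By \eqref{equation:layers} and \eqref{equation:satellite},
\begin{equation}
\label{equation:sum}
\theta y-D^2\ge\Phi+\sum_{j\in J}\big(\varphi(m_j)-\varphi(\ell_j)-\Sigma_j\big).
\end{equation}

Let $j\ge2$. After blowing up $x_j$, consider the point where the exceptional curves of $x_{j-1}$ and $x_j$ meet.
Let $u_j$ and $v_j$ be the local intersection numbers there of the proper transform of $D$ with these two curves, respectively.
Then $u_j$ equals $m_{j-1}-m_j$ minus the sum of the coefficients of the curves through $x_{j-1}$ that miss $x_j$. Hence
\begin{equation}
\label{equation:u}
u_2=m_1-m_2-\rho,\qquad\sum_{j\ge3}u_j\le m_2-\tau-\kappa.
\end{equation}
Smooth curves miss the point considered, so $v_j$ is at most $m_j$ minus the sum of the coefficients of the smooth curves through $x_j$.

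For $j\in J$ we have $\Sigma_j\le u_jv_j$. Indeed, suppose that a satellite point has multiplicity $m$ and local intersection numbers $(u,v)$.
If the next point is satellite, its numbers are at most $(u-m,m)$ or $(m,v-m)$.
By induction, the sum of the squares of the multiplicities is at most $um$ or $vm$, and $m\le\min\{u,v\}$.
In particular, $\Sigma_2\le(m_1-m_2-\rho)(m_2-\tau)$.

Now let $j\in J$ and $\theta\ge m_{j-1}+\ell$. Then
$$
\varphi(m_j)-\varphi(\ell_j)=(m_j-\ell_j)(\theta-m_j-\ell_j)\ge(m_j-\ell_j)u_j.
$$
If a smooth curve through $x_j$ has coefficient $\ell_j$, then $\Sigma_j\le u_j(m_j-\ell_j)$. Otherwise $\ell_j\le\kappa$ and $\Sigma_j\le u_jm_j$.
Either way, the $j$-th summand in \eqref{equation:sum} is at least $-\kappa u_j$.
We use this for all $j\in J$ to get (1), and for $j\ge3$ to get (2), and conclude by \eqref{equation:u}.
\end{proof}

Since $\kappa\le\ell\le\rho+\tau+\kappa$, the first assertion with $\theta=m_1+\ell$ gives
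\begin{equation}
\label{equation:first}
(m_1+\ell)y-D^2\ge m_1^2+(1-e)m_1\ell+2\ell^2.
\end{equation}
We will use the second assertion in the following form.

\begin{corollary}
\label{corollary:second}
Suppose that $\ell\le1$ and $k\ge m_2$, and that $k\ge2$ or $\ell_2=1$. Then
$$
(k+1)y-D^2\ge k^2-k+2+(k-m_1)(m_1+m_2-2-k)+s
$$
with $s=0$. If $G\ni P$ is a smooth curve with coefficient $\lambda\ge0$ in $D$, then one can take
$$
s=\begin{cases}
\lambda m_2&\text{if }x_2\notin G,\\
\lambda(m_1-m_2)&\text{if }x_2\in G,\\
\lambda(m_1-m_2+\frac12)&\text{if }x_2\in G\text{ and }m_2\ge2.
\end{cases}
$$
If $e=0$, one can moreover add $k$ to the right hand side.
\end{corollary}

\begin{proof}
Put $\theta=k+1$. We have
\begin{align*}
2\varphi(\ell)-\ell^2&=2\theta-3-(1-\ell)(2\theta-3-3\ell)\le2\theta-3,\\
\varphi(\ell_2)+\kappa(m_2-\tau-\kappa)&\le\varphi(\ell_2)+\ell_2(m_2-\ell_2)\\
&=\theta+m_2-2-(1-\ell_2)(\theta+m_2-2-2\ell_2)\le\theta+m_2-2.
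\end{align*}
Substitute these bounds into Lemma~\ref{lemma:weighted}(2), and use $\rho\ge\lambda$ or $\tau\ge\lambda$.
This gives everything except the extra $\frac\lambda2$. For that term, use $\varphi(\ell_2)\le\theta-1$ and
$$
m_2-1-\tfrac\lambda2-\kappa(m_2-\lambda-\kappa)=(1-\kappa)(m_2-1-\kappa)+\lambda\big(\kappa-\tfrac12\big)\ge0,
$$
which holds for $m_2\ge2$. If $e=0$, we gain $2\theta-3\ge k$.
\end{proof}

\begin{lemma}
\label{lemma:five-ninths}
One has $9D^2\le5y^2$.
\end{lemma}

\begin{proof}
Rescale $D$ so that $\ell=1$, and take $e=2$.
If a smooth curve through $P$ has coefficient $1$, then $\rho+\tau\ge1$, and Lemma~\ref{lemma:weighted}(1) gives
$$
(m_1+1)y-D^2\ge m_1^2+1-\tfrac14(m_1-1)^2\ge\tfrac12(m_1+1)^2.
$$
Hence $D^2\le\frac12y^2$. So we may assume that a singular curve $C$ has coefficient $1$. By \eqref{equation:first},
$$
D^2\le\tfrac14(y+1)^2+y-2=\tfrac59y^2-\tfrac1{36}(11y-21)(y-3),
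$$
which settles the case $y\ge3$.

Let $y<3$. Then $-K_S\cdot C=2$, so $\ell_2=1$, $m_1=2+r_1$ and $m_2=1+r_2$ with $r_1\ge r_2\ge0$.
Put $t=y-2$ and $z=t-2r_1-r_2$. Corollary~\ref{corollary:second} says that
$$
D^2\le t+kz+(2+r_1)(1+r_1+r_2)
$$
for all $k\ge m_2$. Letting $k\to\infty$, we see that $z\ge0$. Taking $k=m_2$, we get
$$
D^2\le2+t+(z+3r_1+2r_2)+r_1(t-r_1)\le2+\tfrac83t+\tfrac14t^2
=\tfrac59y^2-\tfrac29(1-t)^2-\tfrac1{12}t^2.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:quadratic}]
Let $U$ be $A$-polar. Then $-K_S\cdot A>0$. Since the boundary curves generate $\Pic(S)$,
the cylinder $U$ is polar for $A_t=A+tK_S$ for all rational $t$ near $0$.
By Lemma~\ref{lemma:five-ninths}, the function $5(K_S\cdot A_t)^2-9A_t^2$ is non-negative near $0$.
Its derivative at $0$ is $2(K_S\cdot A)(5K_S^2-9)\ne0$, so its value at $0$ is positive.
The constant is optimal by Example~\ref{example:sharp}.
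\end{proof}

\section{The proof of the linear bound}
\label{section:linear}

Suppose that Theorem~\ref{theorem:linear} fails, and let $U$ be an $A$-polar cylinder. Rescale $A$ so that $b_5=1$.
Let $h\colon S\to Y$ contract $E_5,\ldots,E_n$. Then $Y$ is the quintic del Pezzo surface, and its ten lines miss $p_5,\ldots,p_n$.
The divisor $K_Y+h_*A$ has non-negative degree on these lines, so it is nef.
We subtract a small multiple of $h^*(K_Y+h_*A)$ from $A$. This keeps $U$ polar and $K_Y+h_*A$ nef,
and afterwards $d<b_5+\cdots+b_n$. Let $D^0\sim_\QQ A$ be effective with support $S\setminus U$.

We first make the coefficients as small as possible. Consider $\QQ$-divisors $D_Y$ such that
$$
0\le D_Y\le h_*D^0,\qquad D_Y\cdot G\ge1\ \text{for all lines }G,\qquad\mult_{p_i}D_Y\ge b_i\ \text{for }i\ge5.
$$
Choose one with the smallest sum of coefficients. Then $N=K_Y+D_Y$ is nef. Call a line $G$ \emph{tight} if $N\cdot G=0$. By minimality:
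\begin{itemize}
\item[(a)] every component of $D_Y$ contains a point $p_i$, $i\ge5$, with $\mult_{p_i}D_Y\le1$, or meets a tight line different from itself;
\item[(b)] if two intersecting lines $G$ and $G'$ are both components of $D_Y$, then $G+G'$ has positive degree on some tight line.
\end{itemize}

For $i\ge5$, increase $b_i$ to $\min\{1,\mult_{p_i}D_Y\}$, and put $\sigma=b_5+\cdots+b_n$. The divisor
\begin{equation}
\label{equation:D}
D=h^*D_Y-\sum_{i\ge5}b_iE_i\sim_\QQ-K_S+h^*N+\sum_{i\ge5}(1-b_i)E_i
\end{equation}
satisfies $0\le D\le D^0$, and it has positive degree on all $(-1)$-curves. Put $y=-K_S\cdot D$.

Among the five contractions $Y\to\PP^2$, choose one for which the image of $D_Y$ has the smallest degree $\delta$.
Redefine $H$, $E_1,\ldots,E_4$ and $b_1\ge\cdots\ge b_4$ accordingly, so that $D_Y\sim_\QQ\delta H-\sum_{i\le4}b_iE_i$. Then
$$
b_4\ge1,\qquad b_1+b_2+b_3\le\delta<\sigma,\qquad\sigma\ge4.
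$$

\begin{lemma}
\label{lemma:y}
One has $y\ge3$ and $N\not\sim_\QQ0$.
\end{lemma}

\begin{proof}
We have $y=5-K_Y\cdot N-\sigma$ and
$$
D^2\ge5-2K_Y\cdot N-\sigma\ge\max\{y,2y-1\}.
$$
Since $y>0$, Lemma~\ref{lemma:five-ninths} gives $y\ge\frac95$ and $(5y-3)(y-3)\ge0$. So $y\ge3$, and $-K_Y\cdot N\ge2$.
\end{proof}

Suppose that some $E_i$ with $i\ge5$ is a boundary curve that either is the section $\Gamma$ or contains the base point of the pencil.
Then let $S\to S'$ contract $E_i$, and put $e=0$. In this case $U$ is a cylinder in $S'$ whose pencil has the base point $p_i$.
If there is no such curve, put $S'=S$ and $e=2$.
We apply Section~\ref{section:general} to the image $D'$ of $D$ on $S'$. From now on, $P$, $x_j$, $m_j$ and $\ell$ refer to $D'$.
Put $y'=-K_{S'}\cdot D'$. If $e=0$, then $y=y'-b_i$ and
\begin{equation}
\label{equation:drop}
\theta y-D^2=\theta y'-D'^2-b_i(\theta-b_i)\qquad\text{for all }\theta.
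\end{equation}

\begin{lemma}
\label{lemma:coefficients}
One has $\ell\le1$.
\end{lemma}

\begin{proof}
Let $E_j\subset S'$ be a boundary curve with $j\ge5$. It lies in a fiber and does not contain a base point.
It meets one other boundary curve if the pencil has a base point, and at most two otherwise, always transversally.
Its coefficient is $\max\{0,\mult_{p_j}D_Y-1\}$. So it suffices to show that all coefficients of $D_Y$ are at most $1$.

This follows from (a) if no tight line is a component of $D_Y$. Otherwise, (a) gives two intersecting tight lines.
Their sum is a fiber $f$ of a conic bundle on $Y$, and $N\sim_\QQ af$ with $a>0$ by the Hodge index theorem.
The tight lines are then the components of the singular fibers.
By (b), no singular fiber lies in $\Supp(D_Y)$. By (a), all curves in fibers have coefficients at most $1$.
Since $\delta\ge3+a$, we also have
$$
y=5+2a-\sigma<a+2.
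$$

Suppose that $D_Y$ has a coefficient $\lambda>1$. Since $D_Y\cdot f=2$, we have $\lambda\le2$,
the corresponding curve is a section, and all other coefficients of $D_Y$ are at most $1$.
Write $D'=\lambda C+R$, where $C$ is the proper transform of this section. We claim that
\begin{equation}
\label{equation:CR}
-K_{S'}\cdot(C+R)\ge C\cdot R+1-\tfrac e2.
\end{equation}
If $C$ contains no base point, this follows from $C\cdot G\le1\le-K_{S'}\cdot G$ for all other boundary curves $G$.
If $C$ contains the base point $P$, the same inequality deals with the components of $R$ that miss $P$, so we may discard them.
The remaining coefficients of $R$ are at most $1$, and the smooth curve $C$ contains no satellite points.
Thus \eqref{equation:degree}, applied to $C+R$, gives \eqref{equation:CR}.

Put $\gamma=-K_{S'}\cdot C=C^2+2$. By \eqref{equation:D}, we have $D'\cdot C\ge\gamma+a$, so $C\cdot R\ge a+2\lambda-(\lambda-1)\gamma$.
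Now \eqref{equation:CR} gives $y\ge y'-1+\frac e2\ge a+2\lambda$, a contradiction.
\end{proof}

Put $q=\max\{\delta,4\}$, $w=q-b_1$, and $c_i=b_i-1$ for $i\le4$. Then $w\ge2+c_2+c_3$. Define
$$
\Xi(k)=(k-q+1)(k-q+2)+\sum_{i=1}^4c_i(k-1-c_i).
$$
Let $k\ge2$ and $\theta=k+1$. Since $b_i\le1$ for $i\ge5$, we have
$$
\theta y-D^2\le3\theta\delta-\delta^2-k\sigma-\sum_{i=1}^4b_i(\theta-b_i).
$$
The right hand side strictly increases when we replace both $\delta$ and $\sigma$ by $q$. This gives
\begin{equation}
\label{equation:upper}
(k+1)y-D^2<k^2-k+2-\Xi(k)\qquad\text{for }k\ge2.
\end{equation}
Combining this with Corollary~\ref{corollary:second} and \eqref{equation:drop}, we obtain
\begin{equation}
\label{equation:final}
(k-m_1)(m_1+m_2-2-k)+s+\Xi(k)<0\qquad\text{for }k\ge\max\{2,m_2\}.
\end{equation}

\begin{lemma}
\label{lemma:Xi}
If $2\le k\le\min\{w,q-2\}$, then $\Xi(k)\ge0$.
\end{lemma}

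\begin{proof}
If $c_1\le1$, all summands are non-negative. If $c_1>1$, put $j=w-k\ge0$. Since $c_1(w-2)\ge c_2^2+c_3^2$, we have
$$
\Xi(k)=j(j+c_1-1)+c_1(w-2)+\sum_{i=2}^4c_i(k-1-c_i)\ge j^2+(k-1)c_4-c_4^2.
$$
This is non-negative, because $j+(k-1)\ge2c_4$ forces $j\ge c_4$ or $k-1\ge c_4$.
\end{proof}

We now reach a contradiction in each of four cases.

\smallskip
\emph{Case 1: $m_1<2$.} Put $\theta=m_1+\ell<3$. By Lemma~\ref{lemma:y}, we have $3y-D^2\ge9-3\theta+\theta y-D^2$.
If $e=2$, put $\alpha=2-m_1$ and $\beta=1-\ell$. Then \eqref{equation:first} gives
$$
3y-D^2\ge4+\beta+\alpha^2-\alpha\beta+2\beta^2\ge4.
$$
If $e=0$, then \eqref{equation:first} and \eqref{equation:drop} give $\theta y-D^2\ge\frac34\theta^2-\frac14\theta^2$, so $3y-D^2\ge\frac92$.
Both conclusions contradict \eqref{equation:upper} with $k=2$.

\smallskip
From now on $m_1\ge2$, so $P$ is a base point. It does not lie on a curve $E_j\subset S'$ with $j\ge5$.
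Indeed, such a curve would not be a boundary curve by the choice of $S'$, and we would get $m_1\le b_j\le1$.
So $S'\to Y$ is an isomorphism near $P$, and we regard $P$ as a point of $Y$.

\smallskip
\emph{Case 2: $2\le m_1\le\min\{w,q-2\}$.} Then \eqref{equation:final} fails for $k=m_1$ by Lemma~\ref{lemma:Xi}.

\smallskip
\emph{Case 3: $b_1\ge2$ and $m_1>w$.} Here $w\le q-2$, so $\Xi(w)\ge0$.
Let $G\ni P$ be a component of a member of the pencil $|H-E_1|$ on $Y$, and let $\lambda$ be its coefficient in $D_Y$.
The divisor $N$ has degree at least $c_1>0$ on every line not contained in a member of this pencil.
By (b), no reducible member lies in $\Supp(D_Y)$. It follows that
$$
(D_Y-\lambda G)\cdot G\le w.
$$
Indeed, this is clear for an irreducible member. For a member $G+G'$, the left hand side is $D_Y\cdot G+\lambda$, and $\lambda\le D_Y\cdot G'$.

If $x_2\in G$, then $m_1+m_2\le w+2$. So $m_2<2$, and \eqref{equation:final} fails for $k=w$.
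If $x_2\notin G$, then $m_2\le m_1-\lambda\le w$, and $\eta=m_1-w$ satisfies $0<\eta\le\lambda\le1$.
For $k=w$, the left hand side of \eqref{equation:final} is at least
$$
-\eta(\eta+m_2-2)+\lambda m_2\ge\eta(2-\eta)>0.
$$

\smallskip
\emph{Case 4: $b_1<2$ and $m_1=q-2+\eta$ with $\eta>0$.} Here $\Xi(k)\ge(k-q+1)(k-q+2)$ for all $k\ge2$.
If $m_1+m_2\le q$, then $m_2<2$, and \eqref{equation:final} fails for $k=q-2$. So we may assume that $m_2>2-\eta$.

If $P\in E_i$ for some $i\le4$, put $G=E_i$. Otherwise, let $G$ be the proper transform of the line in $\PP^2$ through $x_1$ and $x_2$.
Let $\lambda$ be the coefficient of $G$. If $G=E_i$, then $(D_Y-\lambda G)\cdot G<2+\lambda$.

Suppose that $x_2\notin G$. Then $G=E_i$ and $m_1<2+2\lambda$, so $\lambda>\frac\eta2$.
For $k=m_1$, the left hand side of \eqref{equation:final} is at least
$$
\lambda m_2+\eta(\eta-1)\ge\tfrac\eta2(2-\eta)+\eta(\eta-1)>0.
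$$

So $x_2\in G$. Then $m_1+m_2\le q+\lambda$. This follows from B\'ezout's theorem if $G$ comes from a line, and from $m_1+m_2<2+3\lambda$ if $G=E_i$.
If $m_2\le q-2$, take $k=q-2$. The left hand side of \eqref{equation:final} is at least
$$
\eta(q-m_1-m_2)+\lambda(m_1-m_2)\ge\lambda(q-2-m_2)\ge0.
$$
If $m_2=q-2+\zeta$ with $\zeta>0$, then $\lambda\ge m_1-2+\zeta\ge2\zeta$. Take $k=m_2$. The left hand side of \eqref{equation:final} is at least
$$
(m_1-m_2)(\lambda+2-m_1)+\tfrac\lambda2+\zeta(\zeta-1)\ge0.
$$
In both cases \eqref{equation:final} fails. This completes the proof of Theorem~\ref{theorem:linear}.

\end{document}
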